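# Vibrational spectrum of classical two-dimensional clusters with many particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the large-$N$ spectrum of the ground state of $N$ classical charges in a plane, with $1/r$ repulsion and parabolic confinement. The frequencies divided by $N^{1/4}$ have a limiting density of states, which is obtained in closed form from the dispersion of the Wigner lattice. The plasma oscillations of a charged disk are shown to be asymptotic eigenvectors of the dynamical matrix, and all soft modes are asymptotically incompressible. For all $k$ and $N$ the $k$th frequency is at most $C\sqrt{k}\,N^{-1/4}$. For fixed $k$ the constant is bounded through an elastic eigenvalue problem whose lowest excitation is a dipolar doublet. A vortex/anti-vortex field gives $\omega_3<1.09\,N^{-1/4}$ for large $N$. The harmonic Lindemann temperature is at most of order $N^{1/6}/\ln N$. The limit theorems use the recent theorem on universal optimality of the triangular lattice; the uniform bound and the melting bound do not. No assumption is made on the arrangement of the particles.

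PACS numbers: 64.60.Cn, 64.70.Dv, 73.20.Dx

## I. INTRODUCTION

Finite groups of repelling particles in a planar trap occur for electrons on helium, in quantum dots and in dusty plasmas. Their response to weak perturbations is determined by their normal modes. The cluster density is not uniform, so a large cluster contains defects [6] and its coordinates are not known explicitly.

Schweigert and Peeters [1] computed the normal modes for up to 300 particles, following the structural study of Ref. [2]. They found three frequencies that do not depend on $N$, a slowly growing maximal frequency, and a density of states with two broad maxima. In their large clusters the low modes were nearly incompressible, and the lowest one was a vortex/anti-vortex pair.

Later numerical work related the low modes to defects [3], found further modes that depend only weakly on $N$ [4], and studied localization [5]. The plasma frequencies of the corresponding fluid are known [7]. Torsional modes of three-dimensional clusters have been compared with a viscoelastic model [8]. The dispersion of the infinite lattice is given in Ref. [9], and the density of states of a trapped chain was calculated in a local approximation in Ref. [10].

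The rigorous work concerns energy and structure. Petrache and Serfaty obtained the next-order energy and the separation of the particles [11]. They also showed [12] that the lattice value of this energy follows from the Cohn–Kumar conjecture [13], which was recently proved in the plane by OpenAI [14]. Uniqueness among periodic configurations was added in Ref. [15], and crystallization of $1/r$ charges on a torus was announced in Ref. [16]. Upper bounds on variations of the energy along a flow are given in Ref. [17]. To our knowledge, none of the large-$N$ spectral laws below has been proved for the trapped cluster.

Here we treat the exact ground state on three frequency scales: $N^{1/4}$ for almost all modes, $1$ for the plasma modes, and $N^{-1/4}$ for the vortex modes. The last scale is the delicate one. Its elastic energy is a fraction $N^{-1/2}$ of the trap and Coulomb terms, and these must be shown to cancel to that accuracy in spite of the defects.

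Section II defines the model, and Sec. III develops the estimates. Section IV establishes local order. The plasma modes, the density of states and the vortex modes are treated in Secs. V, VI and VII. Section VIII applies the results to melting, and Sec. IX concludes.

## II. MODEL SYSTEM

In the units of Ref. [1] the potential energy is

$$H=\sum_i|r_i|^2+\sum_{i<j}|r_i-r_j|^{-1}.$$

A ground state is a global minimum of $H$. Its dynamical matrix $D$ is the Hessian of $H$, with eigenvalues $\omega_k^2$ and $0=\omega_1\le\dots\le\omega_{2N}$. Limits refer to an arbitrary sequence of ground states with $N\to\infty$. The letters $C,c$ denote positive constants independent of $N$ and $k$.

We use a macroscopic coordinate $y_i=r_i/(\kappa N)^{1/3}$, with $\kappa=3\pi/8$, and a microscopic coordinate $z_i=\sqrt N y_i$. With $g(z)=1/|z|$ and $z_{ij}=z_i-z_j$,

$$D=2+\frac{\sqrt N}{\kappa}K,\qquad (Kv)_i=\sum_{j\ne i}\nabla^2g(z_{ij})(v_i-v_j),\tag{1}$$

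where $\nabla^2$ is the matrix of second derivatives.

The mean-field density is the hemisphere

$$\rho(y)=\rho_0\eta,\qquad \eta=(1-|y|^2)_+^{1/2},\qquad \rho_0=3/2\pi .$$

Its classical potential $g*\rho$ equals $\kappa(2-|y|^2)$ on the unit disk and exceeds this expression outside. Put $n(z)=\rho(z/\sqrt N)$, and let $\phi=\sum_i\delta_{z_i}-n$ be the excess charge. Then

$$\hat H\equiv\kappa^{1/3}N^{-1/6}H=\text{const}+\sum_i\zeta(z_i)+F,\qquad F=\frac12\iint_{z\ne z'}g(z-z')\,d\phi\,d\phi .\tag{2}$$

Here $\zeta\ge0$, and $\zeta=0$ on the disk $|z|\le\sqrt N$. The Hessian of $\hat H$ in the variables $z_i$ is $\hat D=\kappa N^{-1/2}D$.

Let $\Lambda$ be the triangular lattice of unit density, and define

$$G_t(z)=e^{-\pi t|z|^2},\qquad \Theta(t)=\sum_{p\in\Lambda\setminus0}G_t(p),\qquad \vartheta(t)=\Theta(t)-1/t .$$

Poisson summation gives $|\vartheta(t)|\le C\min(1,1/t)$. The Madelung energy per particle is [9]

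$$e_M=\frac12\int_0^\infty t^{-1/2}\vartheta(t)\,dt=-1.960516\ldots\tag{3}$$

We use the following case of Theorem 1.1 of Ref. [14].

**Universal optimality.** *For every $t>0$ and every periodic planar configuration of density $\rho$, the average of $\sum_{j\ne i}G_t(z_{ij})$ over the particles is at least $\Theta(t/\rho)$.*

Reference [14] is a recent preprint, for which a Lean formalization is reported. Theorems 1, 2 and 4 rely on it. Section III, Theorem 3 and Sec. VIII do not.

## III. ANALYTICAL APPROACH

### A. Minimal distance

The first statement is a special case of a result of Ref. [11]. We give a short proof in the spirit of Dahlberg [19].

**Lemma 1.** *In a ground state $|y_i|\le1$ and $|z_{ij}|\ge d_0=1/(2\sqrt3)$.*

*Proof.* Regard $h=\sum_{j\ne1}g(\cdot-z_j)-g*n$ as a potential in $\mathbb R^3$. The point $z_1$ minimizes $\zeta+h$ over the plane. Outside the charged disk $h$ is superharmonic, and at infinity it tends to zero from below. Hence its minimum over $\mathbb R^3$ is attained only on the disk, where $\zeta=0$. So $z_1$ lies in the disk and minimizes $h$ over $\mathbb R^3$.

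Take the ball of radius $r$ about $z_2$. In it, the Dirichlet potential of the charge at $z_2$ is $|z-z_2|^{-1}-1/r$, and that of $n$ is at most $2\pi r\rho_0=3r$. The minimum principle gives, inside the ball,

$$h(z)\ge\min h+|z-z_2|^{-1}-1/r-3r .$$

Take $r=1/\sqrt3$. Either $z_1$ is outside the ball, or $|z_{12}|^{-1}\le2\sqrt3$. ∎

Since $\|\nabla^2g(p)\|=2|p|^{-3}$, summation over separated points gives

$$\|K\|\le C,\qquad \omega_{2N}\le CN^{1/4}.\tag{4}$$

### B. Energy at each length scale

As in Ref. [12], we write $g=\int_0^\infty t^{-1/2}G_t\,dt$. Then

$$2F=\int_0^\infty t^{-1/2}(S_t-N)\,dt,\qquad S_t=\iint G_t\,d\phi\,d\phi=\frac1t\int e^{-\pi|\xi|^2/t}|\hat\phi(\xi)|^2d\xi\ge0 .\tag{5}$$

Lemma 1 implies $|S_t-N|\le CN/t$ for $t\ge1$.

**Lemma 2.** *In a ground state $F\le0$, and $\limsup F/N\le e_M\int\rho^{3/2}dy$.*

*Proof.* Choose finitely many disjoint closed squares $Q_j$ inside the open unit disk, and let $\rho_j=\min_{Q_j}\rho$. Fill $\sqrt NQ_j$ with complete hexagonal cells of the lattice $\rho_j^{-1/2}\Lambda$. Give each cell a particle at its center and the uniform background $-\rho_j$. Call the resulting neutral charge $\phi'$.

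The unused part $n_1\ge0$ of $n$ has integer mass $N_1$. Place the remaining $N_1$ particles independently with law $n_1/N_1$. All particles lie where $\zeta=0$, and the mean value of $F$ is

$$\frac12\iint_{z\neq z'}g\,d\phi'd\phi'-\frac1{2N_1}\iint g\,dn_1dn_1 .$$

The ground-state value is no larger. Using no squares gives $F\le0$.

For $t\le1$, two distinct neutral cells at distance $r$ have $G_t$-interaction $O(te^{-tr^2})$. For $t\ge1$ we use the separation of the centers. Together these give

$$\Big|\iint_{z\ne z'}G_t\,d\phi'd\phi'\Big|\le CN\min(1,1/t).$$

At fixed $t$, a cell deep inside $\sqrt NQ_j$ contributes $\vartheta(t/\rho_j)+o(1)$ to this integral, because the potential of a neutral periodic charge has zero cell average. Dominated convergence gives $\limsup F/N\le e_M\sum_j|Q_j|\rho_j^{3/2}$. Now refine the squares. ∎

From $F\le0$ we get

$$\int_0^1t^{-1/2}S_t\,dt\le CN.\tag{6}$$

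The product $tS_t$ increases with $t$, so $S_{1/N}\le CN^{3/2}=o(N^2)$. A Gaussian has a positive Fourier transform, and it follows that

$$N^{-1}\sum_i\delta_{y_i}\to\rho\,dy\quad\text{weakly}.\tag{7}$$

### C. Smooth kernels

To control the long-range part of $D$ we introduce

$$W_t=t\int\frac{|\hat\phi(\xi)|^2\,d\xi}{(t+\pi|\xi|^2)^2}=\int_0^\infty e^{-\tau}S_{t/\tau}\,d\tau .$$

The ratio $W_t/t$ decreases with $t$. Exchanging the integrals gives

$$\int_0^\varepsilon t^{-1/2}W_t\,dt\le\int_0^\infty t^{-1/2}S_t\min\{1,(\varepsilon/t)^{3/2}\}\,dt\le CN\qquad(\varepsilon\le1).\tag{8}$$

We say that $h(z,z')$ has *range* $L$ if

$$|\partial_z^\alpha\partial_{z'}^\beta h|\le CL^{-|\alpha|-|\beta|}e^{-|z-z'|/L}\qquad(|\alpha|,|\beta|\le2).$$

Only its values on the cluster disk will matter. We may therefore multiply it by smooth cutoffs in $z/\sqrt N$ and $z'/\sqrt N$.

**Lemma 3.** *If $h$ has range $L\le t^{-1/2}$, then*

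$$tL^2\Big|\iint h\,d\phi\,d\phi\Big|\le CW_t .\tag{9}$$

*If also $L\ge1$, then*

$$t\sum_i\Big|\int h(z_i,z')\,d\phi(z')\Big|^2\le CW_t .\tag{10}$$

*Proof.* Write $\phi=(1-L^2\Delta/4\pi)\psi$, so that $L^2\|\psi\|_2^2=W_{1/L^2}$. Move the differential operator onto $h$, in both variables for (9) and in $z'$ for (10). The new kernel is bounded by $Ce^{-|z-z'|/L}$. Its integral over one variable is $O(L^2)$, and for $L\ge1$ so is its sum over the particles.

The Schur test bounds the double integral in (9) by $CW_{1/L^2}$ and the sum in (10) by $CL^2W_{1/L^2}$. Finally, $tL^2W_{1/L^2}\le W_t$ by monotonicity. ∎

## IV. STRUCTURE OF THE GROUND STATE

We describe the cluster as seen from a typical particle, following the approach of Ref. [11]. Let $\mathcal X$ be the set of pairs $(y,\mathcal C)$, where $|y|\le1$ and $\mathcal C$ is a $d_0$-separated set containing the origin. With local convergence of sets, $\mathcal X$ is a compact metrizable space. Write $Z=\{z_i\}$ and $\bar S_t=1+\int\rho\,\vartheta(t/\rho)\,dy$.

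**Lemma 4.** *(i) $\int_0^\infty t^{-1/2}|S_t/N-\bar S_t|\,dt\to0$.*

*(ii) Let $f$ be continuous on $\mathcal X$, and equal to $f_0(y)$ whenever $\mathcal C$ is a rotated copy of $\rho(y)^{-1/2}\Lambda$. Then*

$$N^{-1}\sum_if(y_i,Z-z_i)\to\int\rho f_0\,dy .$$

*Proof.* It suffices to consider a subsequence along which the law of $(y_i,Z-z_i)$, with $i$ uniformly distributed, converges. By (7), $y$ has density $\rho$ in the limit. Let $\Gamma_y(t)$ be the limiting conditional mean of $\sum_{p\in\mathcal C\setminus0}G_t(p)$ given $y$.

Take a square $Q$ in the disk, and repeat the particles in $\sqrt NQ$ periodically. By Lemma 1 their $G_t$-interaction with the images is $O(\sqrt N)$ at fixed $t$. With $\rho(Q)=\int_Q\rho$, universal optimality gives

$$\int_Q\rho\,\Gamma_y(t)\,dy\ge\rho(Q)\,\Theta\big(t|Q|/\rho(Q)\big).$$

Shrink $Q$, first for rational $t$, and then use continuity in $t$. We obtain $\Gamma_y(t)\ge\Theta(t/\rho(y))$ for almost every $y$ and all $t$.

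Since $(G_t*n)(z)-n(z)/t\to0$ uniformly in $z$,

$$S_t/N\to1+\int\rho\,[\Gamma_y(t)-\rho/t]\,dy\ge\bar S_t .$$

The functions $t^{-1/2}(S_t/N-\bar S_t)$ are bounded below by a fixed integrable function. Their negative parts therefore tend to zero in $L^1$. By (5) and Lemma 2 the upper limit of their integrals is at most zero. This proves (i), and also $\Gamma_y(t)=\Theta(t/\rho(y))$.

By uniqueness of the Laplace transform, the mean distribution of distances from the origin is that of the lattice. Let $d(y)$ be the lattice spacing. Almost surely no other point is closer to the origin than $d(y)$, and the mean number of points at distance $d(y)$ is six.

A property that holds almost surely at the origin holds at every point of $\mathcal C$. Indeed, for continuous $f,\chi\ge0$ with $\chi$ of compact support, Lemma 1 gives

$$\sum_{i,j}\chi(z_{ji})f(y_j,Z-z_j)\le C_\chi\sum_jf(y_j,Z-z_j).$$

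In the limit, $\mathbb E\sum_{p\in\mathcal C}\chi(p)f(y,\mathcal C-p)\le C_\chi\mathbb Ef(y,\mathcal C)$. This is an inequality between measures, so it extends to null sets.

Thus $\mathcal C$ is almost surely $d(y)$-separated. The origin then has at most six neighbors at distance $d(y)$, and hence exactly six. The same holds at every point. These regular hexagons generate a triangular lattice, which leaves no room for further points. This proves (ii). ∎

The passage from Gaussian energies to a packing property is related to the argument of Ref. [15] for periodic sets. Part (i) and (8) give the estimate needed for the vortex modes:

$$\lim_{\varepsilon\to0}\ \limsup_{N\to\infty}\frac1N\int_0^\varepsilon t^{-1/2}W_t\,dt=0 .\tag{11}$$

## V. EIGENVALUES AND EIGENVECTORS

Let $\theta$ be the polar angle of $y$. For $l\ge1$, $0\le m\le l$ and $l-m$ even, let $f_{lm}$ be $P_l^m(\eta)\cos m\theta$ or, if $m>0$, $P_l^m(\eta)\sin m\theta$. These are polynomials in $y$, and together with the constants they span all polynomials. On the disk,

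$$-\operatorname{div}(\eta\nabla f_{lm})=[l(l+1)-m^2]\frac{f_{lm}}{\eta},\qquad g*\frac{f_{lm}}{\eta}=\pi^2\gamma_{lm}f_{lm},\tag{12}$$

$$\gamma_{lm}=4^{-l}\binom{l+m}{(l+m)/2}\binom{l-m}{(l-m)/2}.$$

The first identity is Legendre's equation. The second is the classical potential of a disk [20]. The fluid frequencies [7] are

$$\omega_{lm}^2=4\gamma_{lm}[l(l+1)-m^2].$$

The values $\omega_{11}^2=2$ and $\omega_{20}^2=6$ are the center-of-mass and breathing modes of Ref. [1]. The whole family is carried by the discrete cluster.

**Theorem 1.** *For $v_i=\nabla f_{lm}(y_i)$,*

$$\|(D-\omega_{lm}^2)v\|=o(\|v\|).$$

*Moreover, if $A$ is a normalized eigenvector whose frequency tends to zero, then $N^{-1/2}\sum_iA_i\cdot\nabla f(y_i)\to0$ for every $C^1$ function $f$.*

*Proof.* Extend $v(y)$ from the disk to a smooth field of compact support. By (7), $\|v\|^2/N$ has a positive limit. In (1) split $g=g_<+g_>$, where $g_<=\int_0^\varepsilon t^{-1/2}G_t\,dt$ and $\varepsilon\le1$.

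The contribution of $g_>$ to $\sqrt N(Kv)_i$ is

$$\sum_{j\ne i}\nabla^2g_>(z_{ij})\,\nabla v(y_i)z_{ij}+O(N^{-1/2}).$$

The sum is a continuous function on $\mathcal X$, and it vanishes on every lattice by inversion symmetry. By Lemma 4 its mean square tends to zero.

In the contribution of $g_<$, write the sum over $j$ as an integral against $n+\phi$. With $L=\min(t^{-1/2},\sqrt N)$, the kernel $\sqrt N\,\nabla^2G_t(z-z')[v(y)-v(y')]$ is $tL$ times a kernel of range $L$. By (10), (8) and the Cauchy–Schwarz inequality, the $\phi$ part has norm at most

$$C\int_0^\varepsilon t^{-1/2}W_t^{1/2}dt\le C\varepsilon^{1/4}\sqrt N .$$

The $n$ part is the value at $y=y_i$ of

$$\int_0^{\varepsilon N}t^{-1/2}\int\nabla^2G_t(y-y')[v(y)-v(y')]\rho(y')\,dy'\,dt .$$

Since $\rho$ is Hölder continuous with exponent $1/2$,

$$[v(y)-v(y')]\rho(y')=\rho(y)\nabla v(y)(y-y')+O(|y-y'|^{3/2}).$$

The linear term integrates to zero, so the inner integral is $O(t^{-3/4})$. The $n$ part therefore converges uniformly on the disk. Evaluated in the sense of distributions, its limit is

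$$\nabla^2(g*\rho)\,v-\nabla\big(g*\operatorname{div}\rho v\big)=-2\kappa v+\kappa\,\omega_{lm}^2v ,$$

by (12). Insert the three parts in (1), and let $N\to\infty$ and then $\varepsilon\to0$. This proves the first claim.

If $DA=\omega^2A$, it follows that $(\omega^2-\omega_{lm}^2)A\cdot v=o(\sqrt N)$. This gives the second claim for polynomials, and these are dense in $C^1$ on the disk. ∎

The first claim shows that the spectral weight of a plasma field concentrates at $\omega_{lm}$, however many shear modes lie nearby. The second is a precise form of the incompressibility observed in Ref. [1].

## VI. DENSITY OF STATES

Let $\lambda_-(q)\le\lambda_+(q)$ be the eigenvalues of the lattice matrix [9]

$$\mathcal K(q)=\sum_{p\in\Lambda\setminus0}(1-\cos2\pi q\cdot p)\,\nabla^2g(p),$$

with $q$ in the Brillouin zone, which has unit area.

These eigenvalues are positive for $q\ne0$ (compare Refs. [9,18]). To see this, let $\mathcal K_t$ be the same matrix with $G_t$ in place of $g$. Universal optimality, applied to small periodic displacements, gives $\mathcal K_t(q)\ge0$ for rational $q$, and hence for all $q$. If $e\cdot\mathcal K(q)e=0$ for a unit vector $e$, then for all $t$

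$$\sum_p(1-\cos2\pi q\cdot p)\,[4\pi^2t^2(e\cdot p)^2-2\pi t]\,G_t(p)=0 .$$

Letting $t\to\infty$, both the $t^2$ and the $t$ coefficient of the first shell must vanish. The latter forces $q=0$.

Define $\Omega_\pm(q)=(2/\pi)\rho_0^{1/4}\lambda_\pm(q)^{1/2}$.

**Theorem 2.** *For every continuous $f$,*

$$\frac1{2N}\sum_{k=1}^{2N}f\big(\omega_k/N^{1/4}\big)\to\int_0^\infty f(\Omega)\,\nu(\Omega)\,d\Omega ,$$

*where*

$$\nu(\Omega)=2\Omega^3\sum_\pm\int_{\Omega_\pm(q)>\Omega}\frac{dq}{\Omega_\pm(q)^4}.\tag{13}$$

*Proof.* The matrix $K$ is defined for every $d_0$-separated set, with uniformly bounded norm. A smooth cutoff of $\nabla^2g$ at distance $L$ changes it by $O(1/L)$ in norm. Hence, for every integer $j\ge1$, the trace of the diagonal block of $K^j$ at the origin is continuous on $\mathcal X$.

On a lattice of density $\rho$ and any orientation, Fourier transformation gives the value $\rho^{3j/2}\sum_\pm\int\lambda_\pm^j\,dq$ for this trace. Lemma 4 then yields

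$$\frac1{2N}\operatorname{tr}K^j\to\frac12\sum_\pm\int\rho(y)\int\big[\rho(y)^{3/2}\lambda_\pm(q)\big]^j\,dq\,dy .$$

By (4) the moments determine the limit. By (1), $\omega_k/N^{1/4}$ is therefore distributed in the limit as $x\,\Omega_\pm(q)$ with $x=\eta^{3/4}$. Since $\rho\,dy=3\eta^2d\eta=4x^3dx$, this is (13). ∎

The function $\nu$ is positive between zero and $\max\Omega_+$. Thus Theorem 2 also determines individual frequencies: if $k/2N\to\alpha\in(0,1)$, then $\omega_k/N^{1/4}$ tends to the $\alpha$-quantile of $\nu$. Together with (4), it shows that the slow growth of the maximal frequency seen in Ref. [1] is of exact order $N^{1/4}$.

At long wavelengths the Ewald expansion [9] gives $\lambda_+\simeq4\pi^2|q|$ and $\lambda_-\simeq4\pi^2\mu|q|^2$. Here $\mu=|e_M|/8$ is the shear modulus, which also appears in Sec. VII. Inserting these forms in (13), we obtain the Debye law

$$\nu(\Omega)\sim\frac{\pi\,\Omega}{\rho_0^{1/2}|e_M|}\approx2.319\,\Omega\qquad(\Omega\to0).$$

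This is twice the value for a uniform crystal at the central density.

## VII. VORTEX EXCITATIONS

Let $u(z)$ be a smooth field, tangent to the edge of the disk, with $\operatorname{div}(nu)=0$. Its flow preserves both the disk and $n$. Along the flow only $F$ changes in (2), and it is obtained by transporting the whole charge $\phi$. The gradient of $\hat H$ vanishes in the ground state, so differentiating twice gives the exact identity

$$u\cdot\hat Du=\frac12\int_0^\infty t^{-1/2}\iint k_t\,d\phi\,d\phi\;dt,\tag{14}$$

$$k_t(z,z')=\delta u\cdot\nabla^2G_t(z-z')\,\delta u+\nabla G_t(z-z')\cdot\delta\dot u .$$

Here $\dot u=(u\cdot\nabla)u$ and $\delta u=u(z)-u(z')$. Such variations are also the subject of Ref. [17]. In (14) the large trap and mean-field terms have already cancelled.

Suppose that $u$ and $\dot u$ have bounded gradients. Then $|k_t|\le Ce^{-t|z-z'|^2}$, and $k_t$ vanishes on the diagonal. Lemma 1 gives

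$$\Big|\iint k_t\,d\phi\,d\phi\Big|\le CN/t\qquad(t\ge1).\tag{15}$$

### A. A bound for all modes

**Theorem 3.** *There is a constant $C$ such that, for every ground state and every $k$,*

$$\omega_k\le C\sqrt k\,N^{-1/4}.$$

*Proof.* We average over the position of a small vortex, in the manner of Kröger's bound for Neumann eigenvalues [21]. It suffices to treat large $N$.

Fix a smooth $\psi\not\equiv0$ supported in the unit disk. Fix a smooth $0\le\chi\le1$ that is supported in $|y|<1/2$ and equals one for $|y|\le1/3$. For $1\le\ell\le\sqrt N/12$ set

$$u_x(z)=\frac{\ell}{n(z)}(\nabla^\perp\psi)\Big(\frac{z-x}{\ell}\Big),\qquad \langle\cdots\rangle=\int\cdots\,\chi(x/\sqrt N)\,\frac{dx}{\ell^2},$$

$$M(z,z')=\langle u_x(z)\otimes u_x(z')\rangle .$$

Each $u_x$ can be used in (14). Let $M$ also denote the nonnegative matrix with blocks $M(z_i,z_j)$. These blocks are $O(\ell^2)$ and vanish for $|z_{ij}|>2\ell$. Lemma 1 and (7) give

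$$\|M\|\le C\ell^4,\qquad \operatorname{tr}M\ge cN\ell^2 .$$

We claim that $|\iint\langle k_t\rangle\,d\phi\,d\phi|\le CW_t$.

For $t\ge\ell^{-2}$, each $k_t$ has range $t^{-1/2}$. Only centers $x$ within $\ell$ of $z$ or $z'$ contribute, and they have bounded total weight. So $\langle k_t\rangle$ has range $t^{-1/2}$, and (9) applies.

For $t<\ell^{-2}$ we write

$$\langle k_t\rangle=\nabla^2G_t:[M(z,z)+M(z',z')-2M(z,z')]+\nabla G_t\cdot\delta\langle\dot u_x\rangle .$$

The term with $M(z,z')$ is $t\ell^2$ times a kernel of range $\ell$.

Next, $M(z,z)/\ell^2$ is a function of $y$ whose derivatives are bounded uniformly in $\ell$ and $N$. The same is true of $\sqrt N\langle\dot u_x\rangle/\ell^2$, because $n\langle\dot u_x\rangle=\operatorname{div}[nM(z,z)]$. Hence each remaining term is $tL^2$ times a kernel of range $L=\min(t^{-1/2},\sqrt N)\ge\ell$. The claim again follows from (9).

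The averaged kernel also satisfies (15). Combining this with (14) and (8) gives $\operatorname{tr}(\hat DM)\le CN$. On the other hand, $\hat D\ge0$ implies

$$\operatorname{tr}(\hat DM)\ge\kappa N^{-1/2}\omega_k^2\,\big(\operatorname{tr}M-k\|M\|\big).$$

Choose $\ell^2=c_1N/k$, with $c_1$ so small that $\ell\le\sqrt N/12$ and the bracket is at least $cN\ell^2/2$. This proves the theorem for $k\le c_1N$. For larger $k$ it follows from (4). ∎

By the Debye law of Sec. VI, the bound has the correct order when $k$ is proportional to $N$.

### B. Elastic energy

Let $\mathcal V$ be the space of fields

$$v=\eta^{-1}\nabla^\perp(\eta^3P)=\eta^2\nabla^\perp P-3Py^\perp ,$$

where $P$ is a real polynomial and $\perp$ denotes rotation by $90^\circ$. These fields are polynomial, are tangent to the edge, and satisfy $\operatorname{div}(\rho v)=0$. Define

$$\sigma^2=(\partial_1v_1-\partial_2v_2)^2+(\partial_1v_2+\partial_2v_1)^2,\qquad R(v)=\frac{\int\eta^{3/2}\sigma^2\,dy}{\int\eta|v|^2\,dy}.$$

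Let $\beta_k$ be the infimum of $\max R$ over $k$-dimensional subspaces of $\mathcal V$. The rigid rotation $P=1$ gives $\beta_1=0$.

**Theorem 4.** *For nonzero $v\in\mathcal V$ and $v_i=v(y_i)$,*

$$\sqrt N\,\frac{v\cdot Dv}{\|v\|^2}\to c_0R(v),\qquad c_0=\frac{|e_M|\rho_0^{1/2}}{3\pi}\approx0.14374 .\tag{16}$$

*Consequently $\limsup\sqrt N\,\omega_k^2\le c_0\beta_k$ for each $k$. Furthermore*

$$\frac{50}{11}\le\beta_2=\beta_3\le\frac{1000}{121}<\frac{35}4\le\beta_4 ,\tag{17}$$

*and $\beta_2=\beta_3$ belongs to angular number $m=1$. In particular $\limsup N^{1/4}\omega_3<1.09$.*

*Proof of (16).* Apply (14) to $u=\sqrt N\,v(z/\sqrt N)$. Now $k_t$ is $tL^2$ times a kernel of range $L=\min(t^{-1/2},\sqrt N)$. By (9) and (11), the interval $t<\varepsilon$ contributes a fraction of $N$ that vanishes with $\varepsilon$. For $t\ge\varepsilon$, Lemma 1 and (15) allow dominated convergence. So it is enough to find the limit at fixed $t$.

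With $p=z-z'$, the kernel $k_t$ may be replaced, up to an error $O(N^{-1/2})$ with Gaussian decay, by

$$k_t^0(y,p)=G_t(p)\Big[4\pi^2t^2(p\cdot\nabla v\,p)^2-2\pi t\big(|\nabla v\,p|^2+p\cdot\nabla\dot v\,p\big)\Big].$$

Lemma 4 and (7) show that $N^{-1}\iint k_t\,d\phi\,d\phi$ tends to the $\rho$-average over $y$ of

$$\sum_{p\in\rho^{-1/2}\Lambda}k_t^0-\rho\int k_t^0\,dp .\tag{18}$$

The orientation of the lattice is immaterial. Indeed, $k_t^0$ contains angular harmonics of order at most four, so sixfold symmetry replaces it by its angular average.

Put $\tau=\operatorname{div}v$ and $X=\pi t|p|^2$. Using $\operatorname{div}\dot v=\operatorname{tr}(\nabla v)^2+v\cdot\nabla\tau$, we find the angular average

$$G_t\big[X^2(\tau^2+\tfrac12\sigma^2)-X(\tau^2+\sigma^2+v\cdot\nabla\tau)\big].$$

In (18), $XG_t$ produces $-t\,\partial_t\vartheta(t/\rho)$ and $X^2G_t$ produces $t^2\partial_t^2\vartheta(t/\rho)$. Integrate these against $\frac12t^{-1/2}dt$. By (3) and partial integration the results are $\frac12e_M\rho^{1/2}$ and $\frac34e_M\rho^{1/2}$. Therefore

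$$\frac{u\cdot\hat Du}{N}\to e_M\int\rho^{3/2}\Big[\frac{\tau^2}4-\frac{\sigma^2}8-\frac12v\cdot\nabla\tau\Big]dy .$$

Since $v\cdot\nabla\rho=-\rho\tau$, partial integration gives $\int\rho^{3/2}v\cdot\nabla\tau=\frac12\int\rho^{3/2}\tau^2$. The compression terms cancel, and the limit is $\frac18|e_M|\int\rho^{3/2}\sigma^2$.

Finally $u\cdot\hat Du=\kappa\sqrt N\,v\cdot Dv$ and $\|v\|^2/N\to\int\rho|v|^2$. This proves (16). By polarization the convergence is uniform on each finite-dimensional subspace, and the min-max principle gives the bound on $\omega_k$. ∎

### C. The lowest elastic excitation

*Proof of (17).* We use $w=y_1+iy_2$ and regard $v$ as a complex number. Then $v=i(2\eta^2\bar\partial P-3wP)$ and $\sigma^2=4|\bar\partial v|^2$. Different angular numbers of $P$ decouple, and each $m\ge1$ occurs twice.

For the upper bound take $P=-y_2$, which gives

$$v=1-\tfrac52|w|^2+\tfrac32w^2 .$$

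Its stream function $-\eta^3y_2$ describes a vortex and an anti-vortex centered at $y=(0,\pm\frac12)$. Here $\sigma^2=25|w|^2$, and

$$\int\eta^{3/2}\sigma^2=\frac{400\pi}{77},\qquad\int\eta|v|^2=\frac{22\pi}{35}.$$

Hence $R=1000/121$. The span of $P=1,y_1,y_2$ gives $\beta_3\le1000/121$.

For the lower bounds, replace $\eta^{3/2}$ in $R$ by the smaller weight $\eta^3$. The new problem is exactly solvable. In $L^2(\eta\,dy)$ its operator is

$$\mathcal L=-4\eta^2\partial\bar\partial+6\bar w\bar\partial ,$$

followed by orthogonal projection onto $\mathcal V$.

Gradients are orthogonal to $\mathcal V$. Every polynomial field of degree at most $j$ is a gradient plus an element of $\mathcal V$ with $\deg P\le j-1$, because the dimensions add up:

$$(j+1)(j+2)=\Big[\tfrac12(j+2)(j+3)-1\Big]+\tfrac12j(j+1).$$

So the projected operator does not raise $\deg P$, and its eigenvalues can be read from the terms of highest degree.

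For $P=\alpha w^a\bar w^b+\text{c.c.}$, consider the two fields $-i\alpha w^{a+1}\bar w^b$ and $-i\bar\alpha w^{b+1}\bar w^a$. To highest degree, $v$ has components $(2b+3,\,2a+3)$ along them. The operator $\mathcal L$ multiplies them by $2b(2a+5)$ and $2a(2b+5)$. The combination $(b+1,\,-a-1)$ is a gradient. Removing it gives the eigenvalue

$$\frac{(a+1)(2b+3)\cdot2b(2a+5)+(b+1)(2a+3)\cdot2a(2b+5)}{(a+1)(2b+3)+(b+1)(2a+3)},\qquad m=|a-b| .$$

For $a,b\ge1$ this is a weighted mean of two numbers that are at least $14$. For $b=0$ it equals $10a(2a+3)/(5a+6)$, which increases through $0$, $50/11$, $35/4,\dots$

Only the rotation and one doublet with $m=1$ lie below $35/4$. This gives the lower bounds in (17). It also shows that $R\ge35/4$ on every field that is orthogonal to the rotation and has no $m=1$ part. Since $1000/121<35/4$, the values $\beta_2$ and $\beta_3$ are equal and belong to $m=1$. ∎

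Table I lists the bounds obtained in the same way from the simplest polynomials. For $N=151$, Ref. [1] reports one vortex pair at $k=2$, several pairs at $k=4$ and $6$, and an intershell rotation at $k=7$. The table shows the same sequence, with the last two types nearly degenerate.

**Table I.** Trial fields and upper bounds on $\limsup N^{1/4}\omega_k$, rounded upward. In the third row $v$ is taken orthogonal to the rigid rotation.

| $k$ | $P$ | Motion | $R$ | Bound |
|---|---|---|---|---|
| 2, 3 | $\mathrm{Re},\mathrm{Im}\ w$ | one vortex pair | $1000/121$ | 1.09 |
| 4, 5 | $\mathrm{Re},\mathrm{Im}\ w^2$ | two pairs | $411/22$ | 1.64 |
| 6 | $w\bar w+\text{const}$ | counter-rotation | $336/11$ | 2.10 |
| 7, 8 | $\mathrm{Re},\mathrm{Im}\ w^3$ | three pairs | $4176/133$ | 2.13 |

## VIII. MELTING TEMPERATURES

The first Lindemann criterion of Ref. [1] sets the harmonic mean square displacement equal to $\gamma l_0^2$, where the interparticle distance $l_0$ is of order $N^{-1/6}$. Theorem 3 gives

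$$\langle u^2\rangle=\frac TN\sum_{k=2}^{2N}\omega_k^{-2}\ge c\,T\,N^{-1/2}\ln N .$$

The temperature defined by this criterion therefore satisfies

$$T\le C\,N^{1/6}/\ln N .$$

For large $N$ the bound persists when any fixed number of low modes is omitted. Relative to the Coulomb energy $1/l_0$ of neighboring particles, this temperature tends to zero. The logarithmic divergence familiar from the infinite crystal is thus present in the exact ground state of the cluster. For large clusters this supports the second criterion of Ref. [1], which uses the relative displacement of neighbors.

## IX. CONCLUSION

We have proved large-$N$ laws for the spectrum that Ref. [1] studied numerically. The density of states is given by (13) on the scale $N^{1/4}$. Every fluid plasma mode is an asymptotic eigenvector, and the soft modes are incompressible. All frequencies obey a Debye upper bound. Smooth vortex fields have the elastic energy (16), and the lowest excitation of the elastic problem is the dipolar doublet represented by a vortex/anti-vortex pair.

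For fixed $k$ our results on $\omega_k$ are upper bounds. We have not proved that $\sqrt N\,\omega_k^2\to c_0\beta_k$, or that the lowest nonzero mode of every large cluster is a vortex pair. Lemma 4 permits $o(N)$ defects, and these may lower the vortex frequencies or carry softer modes of their own. The magic numbers of small clusters are not addressed by this large-$N$ analysis.

## References

[1] V. A. Schweigert and F. M. Peeters, Phys. Rev. B **51**, 7700 (1995); cond-mat/9409054.

[2] V. M. Bedanov and F. M. Peeters, Phys. Rev. B **49**, 2667 (1994).

[3] M. Kong, B. Partoens and F. M. Peeters, cond-mat/0207703.

[4] K. Nelissen, A. Matulis, B. Partoens, M. Kong and F. M. Peeters, Phys. Rev. E **73**, 016607 (2006).

[5] B. Ash, C. Dasgupta and A. Ghosal, arXiv:1805.11180.

[6] A. A. Koulakov and B. I. Shklovskii, Phys. Rev. B **57**, 2352 (1998); A. Mughal and M. A. Moore, cond-mat/0702652.

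[7] D. H. E. Dubin, Phys. Rev. Lett. **66**, 2076 (1991); Z. L. Ye and E. Zaremba, Phys. Rev. B **50**, 17217 (1994).

[8] D. H. E. Dubin and J. P. Schiffer, Phys. Rev. E **53**, 5249 (1996).

[9] L. Bonsall and A. A. Maradudin, Phys. Rev. B **15**, 1959 (1977).

[10] G. Morigi and S. Fishman, cond-mat/0407675.

[11] M. Petrache and S. Serfaty, J. Inst. Math. Jussieu **16**, 501 (2017).

[12] M. Petrache and S. Serfaty, Proc. Amer. Math. Soc. **148**, 3047 (2020).

[13] H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007).

[14] OpenAI, *Universal optimality of the triangular lattice*, preprint, 23 September 2026, github.com/openai/math.

[15] M. Faulhuber and P. Petersen, arXiv:2611.06278.

[16] C. B. Muratov and T. M. Simon, arXiv:2612.00414.

[17] M. Rosenzweig and S. Serfaty, arXiv:2407.15650.

[18] T. Leblé, arXiv:2511.03353.

[19] B. E. J. Dahlberg, Duke Math. J. **45**, 537 (1978).

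[20] C. Hunter, Mon. Not. R. Astron. Soc. **126**, 299 (1963).

[21] P. Kröger, J. Funct. Anal. **106**, 353 (1992).
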